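\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[letterpaper,margin=1.18in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[Sums of unit fractions from Vojta's conjecture]
 {A Divisor Bound for Sums of Unit Fractions from Vojta's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Under Vojta's conjecture over $\Q$, we show that a fraction $m/n$ is a sum
of $k$ unit fractions in only $O_{k,\varepsilon}(n^\varepsilon)$ ways.
Thus the Erd\H{o}s--Straus equation has at most $n^{o(1)}$ solutions, and
the number $1$ has $\exp(o(2^k))$ representations with $k$ terms. Both
results come from a divisor bound for multilinear equations. Several
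solutions that are congruent modulo a prime form an integral point close
to the diagonal of a fibre power. The minimal model program shows that the
logarithmic canonical divisor of this fibre power is pseudo-effective,
whichever subvariety the solutions lie on. Vojta's inequality then forces
the solutions onto a smaller subvariety, and induction on the dimension
gives the bound.
\end{abstract}
\maketitle

\section{Introduction}

For positive integers $k,m,n$, let $f_k(m,n)$ count the solutions of
\begin{equation}\label{eq:unit}
 \frac mn=\frac1{x_1}+\cdots+\frac1{x_k}
\end{equation}
in integers $1\le x_1\le\cdots\le x_k$. The case $k=3$, $m=4$ is the
Erd\H{o}s--Straus equation. It is conjectured that
$f_k(m,n)\ll n^\varepsilon$ for fixed $k$, $m$ and $\varepsilon>0$; see
\cite{ET,EP1,EP2}. For $k\ge2$ no power of $\log n$ can replace
$n^\varepsilon$, because $f_k(1,n)$ is at least half the number of
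divisors of $n^2$.

For a divisor $D$ on a projective variety over $\Q$, let $h_D$ be a
logarithmic height and let $m_\infty(D,\cdot)$ be its archimedean part.
Our hypothesis is Vojta's main conjecture \cite[Conjecture~3.4.3]{Vojta}
for the field $\Q$ and its real place. Let $X$ be a smooth projective
variety over $\Q$, let $D$ be a simple normal crossings divisor and $A$ a
big divisor on $X$, and let $\eta>0$. The conjecture says that
\begin{equation}\label{eq:vojta}
 m_\infty(D,P)+h_{K_X}(P)\le\eta\,h_A(P)+O(1)
\end{equation}
for all $P\in X(\Q)$ outside a proper Zariski closed subset.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:vojta}. Then $f_k(m,n)\ll_{k,\varepsilon}n^\varepsilon$
for all $k\ge1$ and $\varepsilon>0$, uniformly in $m$. Moreover,
$\log f_k(1,1)=o(2^k)$ as $k\to\infty$.
\end{theorem}

We deduce this from a more general estimate. Call a polynomial
$F(x_1,\ldots,x_k)$ \emph{multilinear} if it has degree at most one in each
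variable, and put $\partial_I=\prod_{i\in I}\partial/\partial x_i$. Call a
zero $x$ of $F$ \emph{nondegenerate} if $\partial_IF(x)\ne0$ for every
nonempty $I\subset\{1,\ldots,k\}$. Write $|x|=\max_i|x_i|$.

\begin{theorem}\label{thm:multi}
Assume \eqref{eq:vojta}, and let $H\ge2$. A multilinear polynomial
$F\in\C[x_1,\ldots,x_k]$ has $O_{k,\varepsilon}(H^\varepsilon)$
nondegenerate zeros $x\in\Z^k$ with $|x|\le H$. The implied constant does
not depend on $F$.
\end{theorem}

For $F=x_1\cdots x_k-n$ this is the classical divisor bound. For
\eqref{eq:unit}, with denominators cleared, nondegeneracy means that no
subsum vanishes. Our constants are ineffective, and we do not reach the
finer bound $\exp(O_{k,m}(\log n/\log\log n))$ conjectured by Elsholtz and
Planitzer \cite{EP2}. The results are upper bounds, so they do not address
the Erd\H{o}s--Straus conjecture that $f_3(4,n)>0$ for $n\ge2$.

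\medskip
\noindent\textbf{The hypothesis.}
As reported in \cite{Serre}, Alp\"oge announced on 7 December 2026 that he
and a colleague have proved Vojta's conjecture. We do not rely on that
announcement, and \eqref{eq:vojta} is our only unproved input.

\medskip
\noindent\textbf{Related work.}
For $k=2$ the conjectured estimate follows from the divisor bound.
Browning and Elsholtz \cite{BE} proved that
$f_3(m,n)\ll n^\varepsilon(n/m)^{2/3}$. Elsholtz and Tao \cite{ET} showed
that $f_3(4,p)\ll p^{3/5+\varepsilon}$ for primes $p$, and found the
average over primes up to a factor $\log\log p$. Elsholtz and Planitzer
\cite{EP1,EP2} extended the exponent $3/5$ to all denominators and obtained
the exponent $3/2$ for $k=4$. For larger $k$ their exponent grows
exponentially with $k$. The problem of estimating $f_k(1,1)$ appears in the
book of Erd\H{o}s and Graham \cite{EG}. The upper bounds in
\cite{Sandor,BE,EP1,EP2} all have the form $\exp(c2^k)$ with $c>0$, while
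Konyagin \cite{Konyagin} gave a lower bound of the form
$\exp\exp(ck/\log k)$. All of these results are unconditional.
Theorem~\ref{thm:main} is conditional, and it makes the exponent of $n$
arbitrarily small for every $k$.

\medskip
\noindent\textbf{Relation to earlier approaches.}
Silverman \cite{Silverman} interpreted Vojta's inequality on a blow-up as a
bound for greatest common divisors. McKinnon \cite{McKinnon} used the
inequality to show that rational points repel one another, and deduced the
Batyrev--Manin bound for K3 surfaces outside a closed subset. Caporaso,
Harris and Mazur \cite{CHM} obtained uniformity in a family by passing to
its fibre powers. Conjectural height inequalities have also been used to
count squares in progressions, where Kravatskiy \cite{Kravatskiy} applies
$abc$ jointly to several representations of one integer, and to count
divisors in short intervals \cite{Arcs}. We take from Heath-Brown's
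determinant method \cite{HB} the division into residue classes and the use
of the points themselves to bound the coefficients of a variety.

Repulsion arguments leave an unspecified exceptional set, which here moves
with $m/n$ and could contain all the solutions. Our main step is to show
that the positivity needed for repulsion holds on every subvariety through
a nondegenerate zero, so that the argument can be repeated inside the
exceptional set. If this positivity failed, the minimal model program would
produce a logarithmic Fano variety of Picard number one. We exclude two
boundary components by an intersection computation, which is a simple case
of logarithmic subadditivity (compare \cite{Fujino}). With only one boundary
component, all nonconstant coordinates have a pole along the same divisor.
One monomial of $F$ then dominates all the others, which is impossible.

\section{Solutions on a family of varieties}

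Sections 2--5 prove Theorem~\ref{thm:multi}. A \emph{solution} will mean a
nondegenerate zero $x\in\Z^k$ of $F$ with $|x|\le H$. We may suppose that
there is at least one.

Consider any $M$ monomials of degree at most $e$, and any set of integer
points with $|x|\le H$. By Cramer's rule, the complex linear combinations
of these monomials that vanish on the set are spanned by at most $M$
polynomials with integer coefficients of absolute value at most
\begin{equation}\label{eq:cramer}
 M!\,H^{eM}.
\end{equation}
Apply this to the $2^k$ multilinear monomials and the set of all solutions.
For each solution $x$ and each nonempty $I$, the map
$Q\mapsto\partial_IQ(x)$ is a linear form on the resulting space, and it is
nonzero at $F$. There are at most $(6H)^k$ such forms. Their product is
therefore nonzero at some combination of the spanning polynomials with
integer coefficients in $[0,(6H)^k]$. Every solution is a nondegenerate
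zero of this combination. We replace $F$ by it, and replace $H$ by a power
depending only on $k$. From now on, $F$ has integer coefficients of
absolute value at most $H$.

For an irreducible closed subvariety $Y\subset\A^k_\C$ contained in
$\{F=0\}$, let $S(Y)$ be the set of solutions on $Y$. We shall prove that
\begin{equation}\label{eq:goal}
 \#S(Y)\ll_{k,e,\varepsilon}H^\varepsilon
 \qquad\text{whenever }\deg Y\le e.
\end{equation}
This suffices, since $\{F=0\}$ has at most $k$ components, each of degree at
most $k$. We use induction on $d=\dim Y$, for all $e$ and $\varepsilon$ at
once. The case $d=0$ is trivial, so let $d\ge1$.

Say that a subset $S'\subset S(Y)$ is \emph{cut in degree $e'$} if some
complex polynomial of degree at most $e'$ vanishes on $S'$ but not
identically on $Y$. By B\'ezout's inequality, such a set lies on at most
$ee'$ irreducible subvarieties of $Y$, each of dimension less than $d$ and
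degree at most $ee'$. The induction hypothesis gives
\begin{equation}\label{eq:cut}
 \#S'\ll_{k,e,e',\varepsilon}H^{\varepsilon/2}
 \qquad\text{if $S'$ is cut in degree $e'$.}
\end{equation}

Suppose that \eqref{eq:goal} fails for some $e$ and $\varepsilon$. There is
then a sequence of triples $(F,Y,H)$ along which
\begin{equation}\label{eq:sequence}
 \#S(Y)/H^\varepsilon\longrightarrow\infty.
\end{equation}
In particular $H\to\infty$. We suppress the index of the sequence and
discard finitely many terms whenever convenient. Until the end of
Section~5, implied constants may depend on the sequence but not on the term.

By \eqref{eq:cut}, the set $S(Y)$ is not cut in degree $e$. Thus a
polynomial of degree at most $e$ vanishes on $S(Y)$ exactly when it
vanishes on $Y$. The common zero set of these polynomials is $Y$, because
$\deg Y\le e$ \cite[Proposition~3]{Heintz}. Put
\[
 M=\binom{k+e}{k},\qquad s=2^k+M^2,\qquad H_1=M!\,H^{eM}.
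\]
By \eqref{eq:cramer}, $Y$ is the zero set of $M$ polynomials of degree at
most $e$ with integer coefficients bounded by $H_1$, where we allow the
zero polynomial. Their coefficients, together with those of $F$, form a
point $b\in\Z^s$ with $|b|\le H_1$. Replacing the coefficients by variables
$t=(t_1,\ldots,t_s)$ in these $M+1$ equations defines a closed set
$\mathcal Y\subset\A^s\times\A^k$ whose fibre over $b$ is $Y$. We still
write $F$ for the multilinear polynomial with variable coefficients.

Choose a minimal Zariski closed subset $\overline B\subset\A^s_\C$ that
contains $b$ for infinitely many terms, and keep only those terms. Then
$\overline B$ is irreducible, and each of its proper closed subsets
contains $b$ for only finitely many terms. It is defined over $\Q$, being
the closure of a set of rational points. It may be a single point.

The locus in $\overline B$ over which the fibre of $\mathcal Y$ is
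geometrically irreducible of dimension $d$ is constructible
\cite[\S9]{EGA}. It contains every $b$, so it contains a dense open set.
Hence exactly one component $\overline W$ of
$\mathcal Y|_{\overline B}$ dominates $\overline B$. We give it the reduced
structure. Over a dense open subset of $\overline B$, its fibres agree as
sets with those of $\mathcal Y$. In particular $\overline W$ contains
$\{b\}\times S(Y)$, so no $\partial_IF$ with $I\ne\varnothing$ vanishes
identically on $\overline W$.

We omit any coordinate $t_i$ that vanishes identically on $\overline B$,
and decrease $s$ accordingly. By generic smoothness there is a polynomial
$G\in\Z[t,x]$, not identically zero on $\overline W$, such that
\[
 W=\overline W\setminus\{G=0\}
\]
has the following properties. Its image $B$ is a smooth open subset of
$\overline B$ on which no $t_i$ vanishes. The morphism $W\to B$ is smooth.
Its fibres are geometrically irreducible of dimension $d$, and are dense in
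the corresponding fibres of $\mathcal Y$. We may assume that $b\in B$ for
every term.

\section{Congruent solutions}

Put $\delta=\varepsilon/(2keM)$, so that
$H_1^{k\delta}\ll H^{\varepsilon/2}$. The points $x\in S(Y)$ with
$G(b,x)=0$ form a set cut in degree $\deg G$. For the other points of
$S(Y)$ we have $0<|G(b,x)|\le H_1^\kappa$, where $\kappa=\deg G+1$. At
least one of the first $\lceil\kappa/\delta\rceil$ primes above
$H_1^\delta$ therefore does not divide $G(b,x)$. These primes are
$O(H_1^\delta)$ by Bertrand's postulate, so together they have
$O(H^{\varepsilon/2})$ residue classes in $\Z^k$. By \eqref{eq:cut},
\eqref{eq:sequence} and the pigeonhole principle, for each term there are a
prime $p$ and a set $S'\subset S(Y)$, contained in one residue class
modulo $p$, such that
\begin{equation}\label{eq:class}
 p>H_1^\delta,\qquad
 p\nmid G(b,x)\quad(x\in S'),\qquad
 \#S'/H^{\varepsilon/2}\longrightarrow\infty.
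\end{equation}

Fix an integer $r$ with
\begin{equation}\label{eq:r}
 (r-2)\delta>s+1,
\end{equation}
and let $V=W\times_B\cdots\times_BW$, with $r$ factors. Its coordinates are
$t$ and the $k$-tuples $x^{(1)},\ldots,x^{(r)}$. The morphism $V\to B$ is
smooth with geometrically irreducible fibres, so $V$ is smooth and
geometrically irreducible. Each term of the sequence supplies the integer
points
\begin{equation}\label{eq:points}
 P=(b,x^{(1)},\ldots,x^{(r)})\in V,\qquad
 x^{(1)},\ldots,x^{(r)}\in S'.
\end{equation}

\emph{For every proper closed subset $Z\subset V$, all but finitely many
terms supply a point \eqref{eq:points} outside $Z$.} To see this, choose a
polynomial $\Phi$ that vanishes on $Z$ but not identically on $V$. The
image of $V\setminus\{\Phi=0\}$ is open and dense in $B$. For all but
finitely many terms, it follows that $\Phi(b,\cdot)$ does not vanish
identically on $Y^r$. By \eqref{eq:cut} and \eqref{eq:class}, we may also
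assume that $S'$ is not cut in degree $\deg\Phi$. Suppose that
$\Phi(b,\cdot)$ vanished on $(S')^r$. Fixing the last $r-1$ tuples would
show that it vanishes on $Y\times(S')^{r-1}$. Treating the other tuples in
turn would show that it vanishes on $Y^r$, a contradiction.

\section{The logarithmic canonical divisor}

Take the closure of $V$ in $(\PP^1)^{s+kr}$ and resolve it over $\Q$. This
gives a smooth projective variety $X\supset V$ such that $X\setminus V$ is
a simple normal crossings divisor and every coordinate extends to a
morphism $X\to\PP^1$. Let $D$ be the reduced divisor formed by the poles of
all the coordinates and the zeros of the $t_i$. It is contained in
$X\setminus V$. We show that $K_X+D$ is pseudo-effective, that is, its
numerical class is a limit of classes of effective $\Q$-divisors. This is a
case of the following unconditional statement.

\medskip
\emph{Let $X$ be a smooth irreducible complex projective variety, let $D$
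be a reduced simple normal crossings divisor, and put $U=X\setminus D$. Let
$t_1,\ldots,t_s$ be units on $U$, and let $F$ be a multilinear polynomial
each of whose coefficients is zero or one of the $t_i$. Let
$x^{(1)},\ldots,x^{(r)}$ be $k$-tuples of regular functions on $U$. Suppose
that
\begin{enumerate}
\item[(a)] the map $(t,x^{(1)},\ldots,x^{(r)})$ is generically finite onto
its image;
\item[(b)] $F(x^{(j)})=0$ for every $j$, and none of the functions
$\partial_IF(x^{(j)})$ with $I\ne\varnothing$ is identically zero.
\end{enumerate}
Then $K_X+D$ is pseudo-effective.}
\medskip

Take a counterexample of least dimension $N$. Then $N\ge1$. Since $K_X+D$
is not pseudo-effective, the minimal model program gives a birational map
$X\dashrightarrow X_0$ and a surjective morphism $X_0\to T$ with the
following properties, where $D_0$ is the pushforward of $D$. The variety
$X_0$ is normal, projective and $\Q$-factorial. The map
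$X_0\dashrightarrow X$ contracts no divisor, and the pair $(X_0,D_0)$ is
divisorial log terminal. The morphism has connected fibres of positive
dimension and relative Picard number one, and $-(K_{X_0}+D_0)$ is ample
over $T$.

This is \cite[Corollaries~1.3.3 and~1.4.2]{BCHM} with the usual
perturbation. One chooses an ample $\Q$-divisor $A_0$ so small that
$K_X+D+A_0$ is not pseudo-effective, replaces $D+A_0$ by a $\Q$-linearly
equivalent Kawamata log terminal boundary, and runs the program with
scaling of $A_0$. Every ray that occurs is positive on the transform of
$A_0$, and hence negative on that of $K_X+D$. The steps therefore preserve
the divisorial log terminal property \cite[Corollary~3.44]{KM}.

Choose a common resolution $\alpha:\widetilde X\to X$,
$\beta:\widetilde X\to X_0$ such that the union $\widetilde D$ of
$\alpha^{-1}(D)$ and all $\beta$-exceptional divisors has simple normal
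crossings. Every $\alpha$-exceptional divisor is $\beta$-exceptional, so
$\beta_*\widetilde D=D_0$ and
\begin{equation}\label{eq:discrepancy}
 K_{\widetilde X}+\widetilde D=\beta^*(K_{X_0}+D_0)+\sum_Ea_EE,
\end{equation}
where $E$ runs over the $\beta$-exceptional prime divisors. Let $L$ be the
pullback to $\widetilde X$ of an ample divisor on $X_0$.

Let $\Gamma$ be a component of a general fibre of a nonconstant morphism
from $\widetilde X$ onto a projective variety, and suppose that
$g=\dim\Gamma\ge1$. By generic smoothness, $\Gamma$ is smooth,
$\widetilde D|_\Gamma$ has simple normal crossings, and
$K_\Gamma=K_{\widetilde X}|_\Gamma$. Also $\Gamma$ meets a dense open set
on which the map in (a) has finite fibres and the derivatives in (b) have
no zeros. The restrictions of our functions to $\Gamma$ thus satisfy (a)
and (b). By the minimality of $N$, the divisor
$K_\Gamma+\widetilde D|_\Gamma$ is pseudo-effective. Since $L$ is nef,
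\begin{equation}\label{eq:fibre}
 (K_{\widetilde X}+\widetilde D)\cdot\Gamma\cdot L^{g-1}\ge0.
\end{equation}

Suppose first that $\dim T>0$, and apply \eqref{eq:fibre} to
$\widetilde X\to T$. Each $\beta(E)$ has codimension at least two in $X_0$,
so it meets a general fibre of $X_0\to T$ in codimension at least two.
Hence $E\cdot\Gamma\cdot L^{g-1}=0$. The first term on the right of
\eqref{eq:discrepancy} contributes a negative number, contrary to
\eqref{eq:fibre}. Therefore $T$ is a point, $X_0$ has Picard number one,
and $-(K_{X_0}+D_0)$ is ample.

Next we show that $D_0$ has at most one component. For $N=1$ this follows
from $\deg(K_{X_0}+D_0)<0$. Let $N\ge2$, and suppose that $D_1$ and $D_2$
are distinct components. For suitable positive integers $l_1,l_2$, the
divisor $l_1D_1-l_2D_2$ is Cartier and numerically trivial. It is the
divisor of a rational function $u$, by the contraction theorem
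\cite[Theorem~3.7(4)]{KM} applied after slightly decreasing the
coefficients of $D_0$. We may choose $\widetilde X$ so that
$u:\widetilde X\to\PP^1$ is a morphism. Let $\Gamma$ now be a whole general
fibre of $u$. Summing over its components gives \eqref{eq:fibre} with
$g=N-1$. The first term of \eqref{eq:discrepancy} again contributes a
negative number. Thus some exceptional divisor $E$ satisfies
\begin{equation}\label{eq:exceptional}
 a_E\ne0,\qquad E\cdot\Gamma\cdot L^{N-2}\ne0.
\end{equation}

The second condition implies that $(\beta,u):E\to X_0\times\PP^1$ is
generically finite onto its image. So $C=\beta(E)$ has dimension $N-2$, and
$u|_E$ is transcendental over $\C(C)$. In particular, neither $u$ nor $1/u$
is regular at the generic point of $C$. As $X_0$ is normal, $C$ is a
component of $D_1\cap D_2$. A divisorial log terminal pair has simple
normal crossings at the generic point of such a component
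\cite[Theorem~4.16]{Kollar}. Choose local equations $z_1,z_2$ for $D_1,D_2$
there, and regular functions $y_1,\ldots,y_{N-2}$ that restrict to a
transcendence basis of $\C(C)$. With $v=z_1^{l_1}z_2^{-l_2}$, the form
\[
 \omega=\frac{dz_1}{z_1}\wedge\frac{dv}{v}\wedge
 dy_1\wedge\cdots\wedge dy_{N-2}
\]
generates $\mathcal O(K_{X_0}+D_0)$ at the generic point of $C$. Hence
\eqref{eq:discrepancy} gives $a_E=\ord_E\omega+1$. The function $u/v$ is a
unit at that point, so $v,y_1,\ldots,y_{N-2}$ restrict to algebraically
independent functions on $E$. Since $\ord_Ez_1>0$, the form $\omega$ has a
simple pole along $E$ with nonzero residue. This gives $a_E=0$, contrary to
\eqref{eq:exceptional}.

Thus $D_0$ is zero or irreducible. Every prime divisor of $X_0$ comes from
$X$, so on $X_0$ all poles of our functions, and all zeros of the $t_i$,
lie on $D_0$. A nonconstant rational function has both a zero and a pole,
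so the $t_i$ are constant. By (a), some tuple $x=x^{(j)}$ has a nonconstant
entry. Let $I$ be the set of indices of its nonconstant entries. Then
$D_0\ne0$, and $x_i$ has a pole along $D_0$ for every $i\in I$.
Substituting the constant entries into $F$, we obtain
\[
 0=F(x)=\sum_{J\subset I}c_J\prod_{i\in J}x_i,\qquad
 c_J\in\C,\qquad c_I=\partial_IF(x)\ne0.
\]
The term with $J=I$ has a pole along $D_0$ of higher order than any other
term. This contradiction proves the statement.

\section{Heights near the diagonal}

Return to the compactification $X$ of $V$ over $\Q$. The differences
$x_i^{(j)}-x_i^{(1)}$ generate the ideal of the diagonal
$\Delta\subset V$. It is isomorphic to $W$, so it is smooth and
irreducible, of codimension $c=d(r-1)\ge r-1\ge2$. Choose a birational
morphism $\mu:X'\to X$ over $\Q$, with $X'$ smooth and projective, that is
the blow-up of $\Delta$ over $V$ and for which the reduced divisor
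$D'=\mu^{-1}(D)$ has simple normal crossings. Let $E'$ be the closure of
$\mu^{-1}(\Delta)$. Logarithmic forms pull back to logarithmic forms, and
the blow-up has discrepancy $c-1$. Therefore
\begin{equation}\label{eq:ramification}
 K_{X'}+D'=\mu^*(K_X+D)+(c-1)E'+R,\qquad R\ge0.
\end{equation}

Let $A$ be the sum of the polar divisors on $X'$ of the $s+kr$ coordinates.
It is big, since the coordinates map $X'$ birationally onto its image in
$(\PP^1)^{s+kr}$. Put $\eta=1/(2(s+kr))$. By Section~4, the $\Q$-divisor
$\mu^*(K_X+D)+\eta A$ is big. Some positive multiple of it is thus linearly
equivalent to an effective divisor $R'$ over $\Q$.

Consider the exceptional set in \eqref{eq:vojta} for $X',D',A,\eta$,
together with the supports of $E'$, $R$ and $R'$. The image of their union
meets $V$ in a proper closed subset $Z$ containing $\Delta$. By Section~3,
all but finitely many terms of the sequence supply a point $P$ as in
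\eqref{eq:points} outside $Z$. We regard it as a rational point of $X'$.
The height of an effective divisor is bounded below off its support, so
\[
 h_R(P)\ge-O(1),\qquad h_{\mu^*(K_X+D)}(P)\ge-\eta\,h_A(P)-O(1).
\]
With \eqref{eq:vojta} and \eqref{eq:ramification}, these inequalities give
\begin{equation}\label{eq:height}
 (c-1)h_{E'}(P)\le h_{D'}(P)-m_\infty(D',P)+2\eta\,h_A(P)+O(1).
\end{equation}

The coordinates of $P$ are integers of absolute value at most $H_1$, so
$2\eta\,h_A(P)\le\log H_1+O(1)$. The difference
$h_{D'}(P)-m_\infty(D',P)$ is the contribution of the finite places to the
height of $D'$. Now $D'$ is at most the sum of $A$ and the zero divisors of
the $t_i$. The finite places contribute $O(1)$ for $A$, because the
coordinates are integers. They contribute $\log|b_i|+O(1)$ for the zero
divisor of $t_i$. Hence \eqref{eq:height} yields
\begin{equation}\label{eq:upper}
 (c-1)h_{E'}(P)\le(s+1)\log H_1+O(1).
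\end{equation}
The coefficient $s+1$ is independent of the number $r$ of solutions.

For a lower bound, let $\mathcal V$ be the closure of $V$ in the open
subscheme of $\A_\Z^{s+kr}$ on which all the $G(t,x^{(j)})$ are invertible.
Blow up $\mathcal V$ along the ideal generated by the differences
$x_i^{(j)}-x_i^{(1)}$. After we invert a fixed finite set of primes, this
blow-up is an open subscheme of a projective model of $X'$, and $E'$
extends to an effective Cartier divisor that restricts to the exceptional
divisor. The prime $p$ in \eqref{eq:class} tends to infinity, so we may
assume that it has not been inverted. By \eqref{eq:class}, the point $P$
extends to a $\Z_{(p)}$-point of $\mathcal V$, and this lifts to the
blow-up. Its intersection number with $E'$ at $p$ is
\[
 \min_{i,j}v_p\bigl(x_i^{(j)}-x_i^{(1)}\bigr)\ge1.
\]
The sum of the local heights at the other places is bounded below.
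Consequently
\[
 h_{E'}(P)\ge\log p-O(1)\ge\delta\log H_1-O(1).
\]
Since $c-1\ge r-2$, comparison with \eqref{eq:upper} gives
$(r-2)\delta\log H_1\le(s+1)\log H_1+O(1)$. As $H_1\to\infty$, this
contradicts \eqref{eq:r}. We have established \eqref{eq:goal}, and with it
Theorem~\ref{thm:multi}.
\qed

\section{Unit fractions}

Let $x_1\le\cdots\le x_k$ be a positive solution of \eqref{eq:unit}, and
put $n_i=nx_1\cdots x_i$, with $n_0=n$. The remainder after subtracting the
first $i-1$ terms from $m/n$ is at least $1/n_{i-1}$ and at most $k/x_i$.
Hence $x_i\le kn_{i-1}$ and $kn_i\le(kn_{i-1})^2$. By induction, every
$x_i$ is at most $(kn)^{2^{k-1}}$. The solution is a zero of the
multilinear polynomial
\[
 F=\frac mn\prod_{j=1}^kx_j-\sum_{i=1}^k\prod_{j\ne i}x_j.
\]
It is nondegenerate, since for every nonempty $I$ we have
\[
 \partial_IF(x)
 =\Bigl(\frac mn-\sum_{j\notin I}\frac1{x_j}\Bigr)\prod_{j\notin I}x_j
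 =\Bigl(\sum_{i\in I}\frac1{x_i}\Bigr)\prod_{j\notin I}x_j>0.
\]
Theorem~\ref{thm:multi}, with $H=(2kn)^{2^{k-1}}$ and with
$2^{1-k}\varepsilon$ in place of $\varepsilon$, gives
$f_k(m,n)\ll_{k,\varepsilon}n^\varepsilon$.

For the representations of $1$, define $u_1=1$ and $u_{i+1}=u_i(u_i+1)$, so
that $u_i+1\le2^{2^{i-1}}$. Curtiss \cite{Curtiss} proved that a sum of
$i-1$ unit fractions that is less than $1$ is at most $1-1/u_i$. Every
representation counted by $f_k(1,1)$ therefore has $x_i\le ku_i$. Fix
$j\ge1$ and let $k>j$. Both the number of choices for
$x_1,\ldots,x_{k-j}$ and the product of these denominators are at most
\[
 Q=k^k\,2^{2^{k-j}}.
\]
The last $j$ terms add up to a fraction with denominator at most $Q$. By
the bound just proved, with $\varepsilon=1$, they can be chosen in $O_j(Q)$
ways. Thus $f_k(1,1)\ll_jQ^2$, and
\[
 \limsup_{k\to\infty}\,2^{-k}\log f_k(1,1)\le2^{1-j}\log2.
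\]
Letting $j\to\infty$ completes the proof of Theorem~\ref{thm:main}.
\qed

\begin{thebibliography}{99}

\bibitem{BCHM}
C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{BE}
T.~D. Browning and C.~Elsholtz,
\emph{The number of representations of rationals as a sum of unit
fractions}, Illinois J. Math. \textbf{55} (2011), 685--696.

\bibitem{CHM}
L.~Caporaso, J.~Harris and B.~Mazur,
\emph{Uniformity of rational points},
J. Amer. Math. Soc. \textbf{10} (1997), 1--35.

\bibitem{Curtiss}
D.~R. Curtiss,
\emph{On Kellogg's Diophantine problem},
Amer. Math. Monthly \textbf{29} (1922), 380--387.

\bibitem{EP1}
C.~Elsholtz and S.~Planitzer,
\emph{The number of solutions of the Erd\H{o}s--Straus equation and sums of
$k$ unit fractions},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 1401--1427.

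\bibitem{EP2}
C.~Elsholtz and S.~Planitzer,
\emph{Sums of four and more unit fractions and approximate
parametrizations}, Bull. Lond. Math. Soc. \textbf{53} (2021), 695--709.

\bibitem{ET}
C.~Elsholtz and T.~Tao,
\emph{Counting the number of solutions to the Erd\H{o}s--Straus equation on
unit fractions}, J. Aust. Math. Soc. \textbf{94} (2013), 50--105.

\bibitem{EG}
P.~Erd\H{o}s and R.~L. Graham,
\emph{Old and new problems and results in combinatorial number theory},
Monogr. Enseign. Math., vol.~28, Geneva, 1980.

\bibitem{Fujino}
O.~Fujino,
\emph{On subadditivity of the logarithmic Kodaira dimension},
J. Math. Soc. Japan \textbf{69} (2017), 1565--1581; corrigendum,
\textbf{72} (2020).

\bibitem{EGA}
A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{28} (1966).

\bibitem{HB}
D.~R. Heath-Brown,
\emph{The density of rational points on curves and surfaces},
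Ann. of Math. (2) \textbf{155} (2002), 553--595.

\bibitem{Heintz}
J.~Heintz,
\emph{Definability and fast quantifier elimination in algebraically closed
fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

\bibitem{Kollar}
J.~Koll\'ar,
\emph{Singularities of the minimal model program},
Cambridge Tracts in Math., vol.~200, Cambridge Univ. Press, 2013.

\bibitem{KM}
J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math., vol.~134, Cambridge Univ. Press, 1998.

\bibitem{Konyagin}
S.~V. Konyagin,
\emph{Double exponential lower bound for the number of representations of
unity by Egyptian fractions}, Math. Notes \textbf{95} (2014), 277--281.

\bibitem{Kravatskiy}
A.~Kravatskiy,
\emph{Rudin's conjecture on squares in arithmetic progressions from the
$abc$ conjecture}, arXiv preprint, November 2026.

\bibitem{McKinnon}
D.~McKinnon,
\emph{Vojta's conjecture implies the Batyrev--Manin conjecture for K3
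surfaces}, Bull. Lond. Math. Soc. \textbf{43} (2011), 1111--1118.

\bibitem{Sandor}
C.~S\'andor,
\emph{On the number of solutions of the Diophantine equation
$\sum_{i=1}^n1/x_i=1$},
Period. Math. Hungar. \textbf{47} (2003), 215--219.

\bibitem{Silverman}
J.~H. Silverman,
\emph{Generalized greatest common divisors, divisibility sequences, and
Vojta's conjecture for blowups},
Monatsh. Math. \textbf{145} (2005), 333--350.

\bibitem{Vojta}
P.~Vojta,
\emph{Diophantine approximations and value distribution theory},
Lecture Notes in Math., vol.~1239, Springer, 1987.

\bibitem{Arcs}
\emph{Lattice points on short arcs and divisors in short intervals},
preprint, 2026, arXiv:2612.26799.

\bibitem{Serre}
\emph{On Serre's uniformity question and the Bombieri--Lang conjecture},
preprint, 2026, arXiv:2612.13015.

\end{thebibliography}
\end{document}
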